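\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\operatorname{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title[Paths, clusters, and pole order]{Paths, clusters, and pole order for holomorphic Metzler matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beare and Toda have shown that the order of a real pole of the inverse of a holomorphic Metzler matrix-valued function is the length of a longest chain of classes, provided that no new access between classes appears near the pole and that the Perron roots of the basic classes cross zero transversally and in the same direction. We remove both conditions, keeping only their consequence that the function is stable on one side of the pole. The order is then the length of a longest path. A path gains the multiplicity of each set that it meets in a canonical nested family, and loses the order of vanishing of each edge that it uses. Systems of disjoint paths generically give all the partial multiplicities. Without assuming stability, we find necessary and sufficient conditions for the path formula, and for the chain formula with positive leading coefficients. We also show that no formula in the same data covers every unstable function.
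\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns a question in matrix analysis that arises from Markov-modulated random growth. In the models of \cite{BST22,BT22} the Laplace transform of log-wealth has the form $-v^\top A(z)^{-1}w$. Here $v$ and $w$ are nonnegative vectors, and $A(z)$ is a holomorphic matrix-valued function that is \emph{Metzler} at real points, meaning real with nonnegative off-diagonal entries. Beare and Toda \cite{BT} use a Tauberian theorem to show that a pole of order $d$ at the abscissa of convergence $\alpha$ produces an upper tail of order $x^{d-1}\e^{-\alpha x}$. Their main theorem computes $d$.

To state it we need some vocabulary. Let $B$ be a Metzler matrix, and let $\zeta(B)$ be the largest real part of its eigenvalues. The graph of $B$ has an edge $(m,n)$ when $m\neq n$ and $B_{m,n}>0$. We say that $m$ has \emph{access} to $n$, and write $m\preceq n$, if $m=n$ or a directed path leads from $m$ to $n$. The strongly connected components of the graph are the \emph{classes} of $B$, and access orders them partially. A class $\gamma$ is \emph{basic} if $\zeta(B_{\gamma,\gamma})=\zeta(B)$. A \emph{chain} is a strictly increasing sequence of classes, and its \emph{length} is the number of basic classes in it. Let $r(m,n)$ be the greatest length of a chain from the class of $m$ to the class of $n$, with $r(m,n)=0$ if $m\npreceq n$. For nonnegative vectors $v$ and $w$, let $r(v,w)$ be the greatest value of $r(m,n)$ with $v_mw_n>0$, or zero if there is no such pair.

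\begin{theorem}[Beare--Toda {\cite[Theorem 3.1]{BT}}]\label{thm:BT}
Let $A$ be holomorphic on a connected open set, nonsingular somewhere, and Metzler at real points. Let $\alpha$ be a real point with $\zeta(A(\alpha))=0$, and let access and classes refer to $A(\alpha)$. Assume:
\begin{enumerate}[label=\upshape(H\arabic*)]
\item $A_{m,n}$ vanishes identically whenever $m\npreceq n$.\label{H1}
\item The functions $\zeta(A_{\gamma,\gamma}(s))$, with $\gamma$ basic, have nonzero one-sided derivatives at $\alpha$, all of the same sign.\label{H2}
\end{enumerate}
Then $v^\top A(z)^{-1}w$ has a pole of order $r(v,w)$ at $\alpha$ if $r(v,w)\geq1$, and a removable singularity otherwise. The order of the pole of $A(z)^{-1}$ is the greatest length of a chain.
\end{theorem}

For $A(z)=B-zI$ this is the Rothblum index theorem \cite{Rothblum}. Examples in \cite{BT} show that the conclusion can fail if either \ref{H1} or \ref{H2} is dropped. They leave open what the order is in that event, and when the conclusion survives.

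This article makes two contributions. The first is an exact formula which uses neither \ref{H1} nor \ref{H2}. We assume only that $A$ is \emph{stable} on one side of $\alpha$, in the sense that $\zeta(A(s))<0$ there. This follows from \ref{H1} and \ref{H2}, and is equivalent to $-A(s)^{-1}$ being nonnegative on that side. Theorem \ref{thm:structure} shows that the basic classes are the bottom layer of a canonical family of nested or disjoint sets $C$, which we call \emph{clusters}, each with a positive integer multiplicity $y(C)$. It also describes exactly which families occur. Our main result, Theorem \ref{thm:main}, gives the order of the pole of $A(z)^{-1}$ as
\begin{equation}\label{eq:intro}
\max_{P}\Big\{\sum_{C\text{ meets }P}y(C)-\sum_{(m,n)\text{ an edge of }P}\ord_\alpha A_{m,n}\Big\},
\end{equation}
where $P$ runs over paths and $\ord_\alpha$ is the order of vanishing at $\alpha$. It gives $v^\top A(z)^{-1}w$ the same treatment. Theorem \ref{thm:smith} extends \eqref{eq:intro} to systems of disjoint paths, which bound all the partial multiplicities of $A$ and generically determine them.

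The second contribution, in Section \ref{sec:general}, is to settle the range of both formulas without assuming stability. Theorem \ref{thm:iff} gives necessary and sufficient conditions for the conclusion of Theorem \ref{thm:BT} to hold with the sign that a Laplace transform must have. In particular it replaces \ref{H1} by the optimal finite order of vanishing for each entry. Theorem \ref{thm:signs} gives the optimal replacement for \ref{H2} when \ref{H1} is kept and the sign is ignored. Theorem \ref{thm:range} shows that the path formula holds for all nonnegative holomorphic $v$ and $w$ if and only if the entries of $A(s)^{-1}$ have a common sign.

One would like a formula of this kind for every Metzler function, stable or not. We show that none exists: the pole order of an unstable function is not determined by the orders of its entries together with all of its principal minors. We note also that \ref{H1} and \ref{H2} hold automatically in the two models of \cite{BT} when the structural parameters are fixed, so the tail theorems there are unchanged. The conditions can fail when the parameters move. Section \ref{sec:application} applies \eqref{eq:intro} to that situation.

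Our methods are related to the literature on Markov chains with rare transitions. For the generator of such a chain, nested sets like our clusters appear in the hierarchy of cycles of Freidlin and Wentzell \cite{FW}; see \cite{GC} for an algorithmic account. Hassin and Haviv \cite{HH} compute the pole orders of mean passage times combinatorially. We reduce to a generator by a diagonal scaling, and then use the method for optimal branchings due to Edmonds \cite{Edmonds}, in the dual form of Fulkerson \cite{Fulkerson}. Those ideas are not ours. What we add is an intrinsic description of the hierarchy for any stable function, and its consequences for the inverse. Lu and Stachurski \cite{LS} use weighted paths for nearly reducible Metzler matrices whose limit has a single dominant class. Tropical methods \cite{ABG,Iwao} find the orders of perturbed eigenvalues under genericity conditions. Formula \eqref{eq:intro} needs no such condition, because the clusters record the cancellations that occur.

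For constant matrices, Hershkowitz, Rothblum and Schneider \cite{HRS} bound the index of an arbitrary block triangular matrix by means of chains. The relation between disjoint paths and Jordan blocks goes back to Gansner \cite{Gansner} and Saks \cite{Saks}; see also \cite{HS}. Theorem \ref{thm:smith} is a counterpart of that relation for holomorphic functions whose graphs may have cycles.

\section{The stable case}\label{sec:stable}

\subsection{Paths and clusters}\label{sec:terminology}

Substituting $\alpha+z$ or $\alpha-z$ for $z$, we move the point of interest to the origin and the side of interest to the right. All functions are henceforth defined near $0$. For meromorphic $f$, let $\ord f$ be the exponent of the first nonzero term of its Laurent series, with $\ord0=\infty$. Thus $-\ord f$ is the order of the pole of $f$, if there is one. We call $f$ \emph{positive} or \emph{nonnegative} if $f(s)$ is so for all small $s>0$. We will repeatedly use the fact that
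\begin{equation}\label{eq:nocancel}
\ord(f+g)=\min\{\ord f,\ord g\}\quad\text{if $f$ and $g$ are nonnegative.}
\end{equation}

An $N\times N$ holomorphic function $A$ is \emph{admissible} if $\det A\not\equiv0$ and $A(s)$ is Metzler for small $s>0$. It is \emph{stable} if, in addition, $\zeta(A(s))<0$ for small $s>0$. Let $V=\{1,\dots,N\}$, and for $S\subseteq V$ write
\[
M=-A,\qquad G=M^{-1},\qquad\Delta(S)=\det M_{S,S},\qquad\nu(S)=\ord\Delta(S),
\]
with $\Delta(\emptyset)=1$. Access and classes always refer to the Metzler matrix $A(0)$. Inequalities between vectors or matrices are entrywise, $u\gg0$ means that every entry of $u$ is positive, $e_n$ is the $n$-th coordinate vector, and $1_N$ is the vector of ones. The following facts are standard; see chapters 2 and 6 of \cite{BP}.

\begin{lemma}\label{lem:PF}
Let $B$ be a Metzler matrix.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\zeta(B)$ is an eigenvalue with a nonnegative eigenvector, and is nondecreasing in the entries of $B$. If $B$ is irreducible then this eigenvalue is simple, and every proper principal submatrix $B'$ has $\zeta(B')<\zeta(B)$.
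\item The following are equivalent: $\zeta(B)<0$; $B$ is nonsingular and $B^{-1}\leq0$; $-Bu\gg0$ for some $u\gg0$. These properties pass to principal submatrices and imply $\det(-B)>0$.
\end{enumerate}
\end{lemma}

An \emph{edge} of $A$ is a pair $(m,n)$ with $m\neq n$ and $A_{m,n}\not\equiv0$. Its \emph{cost} is $c(m,n)=\ord A_{m,n}\geq0$. The edges of cost zero are the edges of $A(0)$. A \emph{walk} is a nonempty sequence of vertices in which consecutive vertices form edges, and a \emph{path} is a walk with distinct vertices. Costs are summed along walks. We write $A_P$ for the product of the entries of $A$ along a path $P$, and use $P$ also for its set of vertices. The \emph{length} of $P$ is
\begin{equation}\label{eq:length}
\ell(P)=\nu(V)-\nu(V\setminus P)-c(P).
\end{equation}

Now let $A$ be stable. Every $\Delta(S)$ is then positive by Lemma \ref{lem:PF}, so $\nu$ is finite. Define the \emph{multiplicity} of a set $C\subseteq V$ by
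\[
y(C)=\sum_{S\subseteq C}(-1)^{|C\setminus S|}\nu(S),
\]
and call $C$ a \emph{cluster} if $y(C)\neq0$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\nu(S)=\sum_{C\subseteq S}y(C),\qquad\text{and so}\qquad\ell(P)=\sum_{C\cap P\neq\emptyset}y(C)-c(P).
\end{equation}
The \emph{height} of a vertex is $h(n)=\sum_{C\ni n}y(C)$, and we put $h=\max_nh(n)$. An edge $(m,n)$ \emph{leaves} $C$ if $m\in C$ and $n\notin C$. The \emph{reduced cost} of an edge $e$ is
\[
\hat c(e)=c(e)-\sum_{C:\ e\text{ leaves }C}y(C).
\]

As an illustration, fix an integer $k\geq1$ and consider
\begin{equation}\label{eq:example}
A(z)=\begin{bmatrix}-z&1&0&0&0\\z^2-z^{k+2}&-z&z^2&0&0\\0&0&-z&1&0\\0&0&0&-z&1\\0&0&0&0&-z\end{bmatrix}.
\end{equation}
This function is Metzler on $[-1,1]$ and satisfies \ref{H2} but not \ref{H1}. Since $\Delta(\{1,2\})=z^{k+2}$, it is stable. Its clusters are the five singletons, each of multiplicity $1$, and the set $\{1,2\}$, of multiplicity $k$. Thus $h=k+1$. The longest path is $(1,2,3,4,5)$, of length $5+k-2=k+3$. The longest chain of classes has length $3$ for every $k$.

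\subsection{The structure of clusters}\label{sec:structure}

The definition allows as many as $2^N-1$ clusters, with multiplicities of either sign. Stability rules out nearly all of this freedom. A family of sets is called \emph{laminar} if any two members are nested or disjoint. A laminar family of nonempty subsets of $V$ has at most $2N-1$ members.

\begin{theorem}\label{thm:structure}
Let $A$ be stable. Then:
\begin{enumerate}[label=\upshape(\alph*)]
\item The clusters have positive multiplicities and form a laminar family.\label{st:a}
\item Every closed walk has nonnegative reduced cost.\label{st:b}
\item Any two vertices of a cluster lie on a closed walk of zero reduced cost inside that cluster.\label{st:c}
\end{enumerate}
Conversely, suppose that nonnegative integers $c(e)$ on the edges of a directed graph on $V$, and integers $y(C)$ on the nonempty subsets of $V$, satisfy \ref{st:a}--\ref{st:c}. Then they are the costs and multiplicities of a stable function.
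\end{theorem}

We require two lemmas. Adjoin an extra vertex $0$, and consider a directed graph on $V_0=V\cup\{0\}$ in which no edge starts at $0$. For $S\subseteq V$, an \emph{$S$-forest} is a set of edges without cycles that contains exactly one edge starting at each vertex of $S$, and no other edges. The first lemma is the matrix-tree theorem; see \cite{Chaiken}.

\begin{lemma}\label{lem:tree}
Give each edge a weight $q(e)$, with $q=0$ on all other pairs. Define the $N\times N$ matrix $L$ by $L_{m,n}=-q(m,n)$ for $m\neq n$ and $L_{m,m}=\sum_{n\in V_0}q(m,n)$. Then $\det L_{S,S}=\sum_Fq_F$, where $F$ runs over the $S$-forests and $q_F=\prod_{e\in F}q(e)$.
\end{lemma}

The second is a version of the optimality criterion for branchings \cite{Edmonds,Fulkerson}. We include the proof because we need one laminar family to serve for every $S$.

\begin{lemma}\label{lem:forest}
Let $\mathcal L$ be a laminar family of nonempty subsets of $V$, with weights $y(C)>0$. Give each edge a number $\bar c(e)\geq0$, and call $e$ \emph{tight} if $\bar c(e)=0$. Assume that each member of $\mathcal L$ is strongly connected by the tight edges inside it, and that every vertex has a path of tight edges to $0$. Define
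\begin{equation}\label{eq:b}
b(e)=\bar c(e)+\sum_{C\in\mathcal L:\ e\text{ leaves }C}y(C).
\end{equation}
Then the minimum of $b(F)=\sum_{e\in F}b(e)$ over all $S$-forests is $\sum_{C\in\mathcal L,\,C\subseteq S}y(C)$.
\end{lemma}

\begin{proof}
An $S$-forest has no cycle, so one of its edges leaves each nonempty $C\subseteq S$. This gives the lower bound.

To attain it, start with $F=\emptyset$ and $R=V_0\setminus S$. While $R\neq V_0$, choose a minimal member $C$ of $\mathcal L\cup\{V_0\}$ that meets both $R$ and its complement. Our assumptions supply a tight edge $(m,n)$ with $m\in C\setminus R$ and $n\in C\cap R$. Add this edge to $F$ and add $m$ to $R$. The result is an $S$-forest of tight edges, because each edge points to a vertex that entered $R$ earlier.

Suppose that the edge $(m,n)$ added at some step leaves $D\in\mathcal L$. Then $D$ meets $C$ and does not contain it, so $D\subsetneq C$. By the minimality of $C$, the set $D$ was disjoint from $R$ before this step. Hence $D\subseteq S$, and no later edge leaves $D$. This gives the upper bound.
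\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The vector $u=G1_N$ is positive by Lemma \ref{lem:PF}. Adjoin to the graph of $A$ an edge $(m,0)$ for each $m\in V$, and set
\begin{equation}\label{eq:q}
q(m,n)=A_{m,n}u_n/u_m,\qquad q(m,0)=1/u_m,\qquad U=\diag(u_1,\dots,u_N).
\end{equation}
Since $Mu=1_N$, the matrix $L$ of Lemma \ref{lem:tree} is $U^{-1}MU$, which has the same principal minors as $M$. Let $b(e)=\ord q(e)$. The positive weights of the edges starting at $m$ sum to the holomorphic function $M_{m,m}$, so $b(e)\geq0$ by \eqref{eq:nocancel}. Lemma \ref{lem:tree} and \eqref{eq:nocancel} give
\begin{equation}\label{eq:minforest}
\nu(S)=\min\{b(F):F\text{ is an $S$-forest}\}.
\end{equation}

We now construct a family $\mathcal L$ with weights $y'$. Start with $\bar c=b$ and $\mathcal L=\emptyset$. If some vertex has no tight path to $0$, then the graph of tight edges has a strongly connected component $C\subseteq V$ that no tight edge leaves. Add $C$ to $\mathcal L$, let $y'(C)>0$ be the least value of $\bar c$ on an edge leaving $C$, and subtract $y'(C)$ from $\bar c$ on all edges leaving $C$. This keeps $\bar c$ nonnegative, keeps tight edges tight, and creates a tight edge leaving $C$. So no set is chosen twice, and after finitely many repetitions every vertex has a tight path to $0$.

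The chosen sets are strongly connected components of an increasing sequence of graphs, so they form a laminar family. All the assumptions of Lemma \ref{lem:forest} now hold, and \eqref{eq:b} holds with $y'$ in place of $y$. By \eqref{eq:minforest} we have $\nu(S)=\sum_{C\in\mathcal L,\,C\subseteq S}y'(C)$ for all $S$. Uniqueness in M\"obius inversion shows that $\mathcal L$ is the family of clusters and that $y'=y$ on it. This proves \ref{st:a}. With $p(n)=\ord u_n$, each edge of $A$ satisfies
\begin{equation}\label{eq:potential}
\bar c(m,n)=\hat c(m,n)+p(n)-p(m).
\end{equation}
Thus $\bar c$ and $\hat c$ have the same sum along any closed walk, which proves \ref{st:b} and \ref{st:c}.

For the converse, let $p(m)$ be the least reduced cost of a walk starting at $m$. This is finite by \ref{st:b}. Define $\bar c$ by \eqref{eq:potential}, so that $\bar c\geq0$, and adjoin edges $(m,0)$ with $\bar c(m,0)=0$. By \ref{st:a} and \ref{st:c}, Lemma \ref{lem:forest} applies to the sets with $y(C)\neq0$. Define $b$ by \eqref{eq:b}, form $L$ from the weights $q(e)=z^{b(e)}$, and put
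\[
u_n=z^{p(n)},\qquad U=\diag(u_1,\dots,u_N),\qquad A=-ULU^{-1}.
\]
Then $A_{m,n}=z^{c(m,n)}$ on edges, and the diagonal entries of $A$ are polynomials. The vector $-Au=UL1_N$ is positive, so $A$ is stable. Lemmas \ref{lem:tree} and \ref{lem:forest} give $\nu(S)=\sum_{C\subseteq S}y(C)$, so $A$ has the prescribed multiplicities.
\end{proof}

The clusters can be found from the bottom up, by repeating the construction of the basic classes. Given a set $\mathcal F$ of clusters, define $\hat c_{\mathcal F}$ like $\hat c$, but subtract only the multiplicities of members of $\mathcal F$. Call two vertices equivalent if they lie on a closed walk $W$ with $\hat c_{\mathcal F}(W)=0$, and call the equivalence classes \emph{$\mathcal F$-classes}.

\begin{proposition}\label{prop:algorithm}
Let $A$ be stable. The minimal members of the family of clusters outside $\mathcal F$ are the $\mathcal F$-classes $K$ for which
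\[
\nu(K)-\sum_{C\in\mathcal F,\,C\subseteq K}y(C)
\]
is positive, and this number is then $y(K)$. In particular, if $\zeta(A(0))=0$ then the minimal clusters are the basic classes.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:structure}, a closed walk $W$ has $\hat c_{\mathcal F}(W)=0$ if and only if $\hat c(W)=0$ and $W$ leaves no cluster outside $\mathcal F$. So no $\mathcal F$-class properly contains a cluster outside $\mathcal F$. By \eqref{eq:mobius}, the displayed number is therefore $y(K)$ if $K$ is a cluster outside $\mathcal F$, necessarily a minimal one, and is zero otherwise.

Conversely, let $C$ be minimal among the clusters outside $\mathcal F$. A walk inside $C$ can leave only clusters properly contained in $C$, and these belong to $\mathcal F$. By Theorem \ref{thm:structure}\ref{st:c}, $C$ lies in an $\mathcal F$-class, and so equals it.

Finally, the $\emptyset$-classes are the classes of $A(0)$. Such a class $K$ has $\nu(K)>0$ if and only if $A_{K,K}(0)$ is singular, which means that $K$ is basic.
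\end{proof}

Starting from $\mathcal F=\emptyset$ and adding the clusters found at each round produces all of them. The $\mathcal F$-classes only merge as $\mathcal F$ grows, so at most $2N-1$ principal minors have to be examined.

\subsection{Main result}\label{sec:main}

For nonnegative holomorphic vectors $v$ and $w$, define
\[
d(v,w)=\max\{\ell(P)-\ord v_m-\ord w_n:\ m,n\in V,\ P\text{ a path from $m$ to $n$}\}.
\]
Write $d(m,n)=d(e_m,e_n)$ for the greatest length of a path from $m$ to $n$. An empty maximum is $-\infty$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{theorem}\label{thm:main}
Let $A$ be stable. Then:
\begin{enumerate}[label=\upshape(\alph*)]
\item For all nonnegative holomorphic $v$ and $w$, the function $-v^\top A^{-1}w$ is nonnegative and
\begin{equation}\label{eq:formula}
-\ord(v^\top A^{-1}w)=d(v,w).
\end{equation}
In particular, the order of the pole of $A^{-1}$ is the greatest length of a path.\label{main:a}
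\item $d(m,n)=h(n)-\min_W\hat c(W)$, where $W$ runs over the walks from $m$ to $n$.\label{main:b}
\item $-\zeta(A(s))\asymp s^h$ as $s\downarrow0$.\label{main:c}
\end{enumerate}
\end{theorem}

By \eqref{eq:mobius}, part \ref{main:a} contains formula \eqref{eq:intro}. Part \ref{main:b} reduces its evaluation to a shortest path problem without negative cycles. For the function \eqref{eq:example} the pole has order $k+3$, although $A(0)$ and $A'(0)$ do not depend on $k$.

We will use a classical expansion of minors; see \cite{MOVW}. A \emph{$k$-system} $\bP$ is a collection of $k$ paths with disjoint vertex sets. It runs \emph{from $I$ to $J$} if $I$ is the set of initial vertices and $J$ is the set of terminal vertices. We define $A_\bP$, $c(\bP)$ and $\ell(\bP)$ as for one path.

\begin{lemma}\label{lem:paths}
Let $A$ be admissible and let $|I|=|J|=k$. Then
\begin{equation}\label{eq:minor}
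\det M_{V\setminus J,V\setminus I}=\sum_{\bP}\pm A_\bP\,\Delta(V\setminus\bP),
\end{equation}
where $\bP$ runs over the $k$-systems from $I$ to $J$ and the sign depends only on $\bP$. Moreover,
\begin{equation}\label{eq:entry}
G_{m,n}=\sum_{P\text{ a path from $m$ to $n$}}A_P\,\Delta(V\setminus P)/\Delta(V).
\end{equation}
\end{lemma}

\begin{proof}
A nonzero term of the minor corresponds to a bijection $\pi:V\setminus J\to V\setminus I$. The arrows $i\to\pi(i)$ form a $k$-system from $I$ to $J$, together with a permutation of the remaining vertices. Summing over the permutation gives \eqref{eq:minor}. Next, $\adj(M)_{m,n}$ is the coefficient of $M_{n,m}$ in $\det M$. A permutation sending $n$ to $m$ has a cycle obtained by closing a path $P$ from $m$ to $n$. If $P$ has $j$ edges then this cycle has sign $(-1)^j$, and the entries of $M$ along $P$ have product $(-1)^jA_P$. This gives \eqref{eq:entry}.
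\end{proof}

A \emph{visit} of a walk to a set $C$ is a maximal run of consecutive vertices in $C$. Each visit ends either with an edge leaving $C$ or at the end of the walk. For a walk $W$ ending at $n$ we may therefore define
\begin{equation}\label{eq:star}
\ell^*(W)=h(n)-\hat c(W)=\sum_Cy(C)\,\#\{\text{visits of $W$ to $C$}\}-c(W).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:entry}, $v^\top Gw$ is the sum of the terms $v_mA_P\Delta(V\setminus P)w_n/\Delta(V)$. Each is nonnegative by Lemma \ref{lem:PF}, and has order $\ord v_m+\ord w_n-\ell(P)$. Thus \ref{main:a} follows from \eqref{eq:nocancel}.

For the other parts we use the path product inequality \cite{JS},
\begin{equation}\label{eq:pp}
G_{m,k}G_{k,n}\leq G_{m,n}G_{k,k}\quad\text{for small }s>0.
\end{equation}
This is an equality if $k\in\{m,n\}$. Otherwise $G_{m,n}-G_{m,k}G_{k,n}/G_{k,k}$ is an entry of the inverse of $M_{V\setminus\{k\},V\setminus\{k\}}$, and is nonnegative by Lemma \ref{lem:PF}.

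Multiplicities are positive, so $\ell(P)\leq\ell^*(P)$ for every path, with equality if $P$ has at most one edge. Hence $d(m,n)\leq\max_W\ell^*(W)$. Also $d(n,n)=h(n)$, and $d(m,k)\geq h(k)-\hat c(m,k)$ for every edge $(m,k)$. Taking orders in \eqref{eq:pp}, we find for such an edge that
\[
d(m,n)\geq d(m,k)+d(k,n)-h(k)\geq d(k,n)-\hat c(m,k).
\]
Induction on the number of edges gives $d(m,n)\geq\ell^*(W)$ for every walk $W$ from $m$ to $n$. This proves \ref{main:b}.

Let $u=G1_N$. Summing \eqref{eq:pp} over $n$ gives $G_{m,k}u_k\leq G_{k,k}u_m$, and summing over $k$ then gives $Gu\leq(\tr G)u$. The spectral radius of the nonnegative matrix $G(s)$ therefore lies between $\max_kG_{k,k}(s)$ and $\tr G(s)$. It equals $-1/\zeta(A(s))$, because $\zeta(A(s))$ is an eigenvalue of $A(s)$ of least modulus. Since $G_{k,k}(s)\asymp s^{-h(k)}$, this proves \ref{main:c}.
\end{proof}

\subsection{Partial multiplicities}\label{sec:smith}

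The order of the pole is the first of a sequence of invariants. The local Smith form of $A$ is $\diag(z^{\kappa_1},\dots,z^{\kappa_N})$, where $\kappa_1\geq\dots\geq\kappa_N\geq0$ are the \emph{partial multiplicities}; see \cite{GLR}. They are characterized by the fact that
\begin{equation}\label{eq:divisors}
\nu(V)-(\kappa_1+\dots+\kappa_k)\text{ is the least order of a minor of size }N-k.
\end{equation}
Thus $\kappa_1$ is the order of the pole of $A^{-1}$. If $A(z)=B-zI$ then the nonzero $\kappa_j$ are the sizes of the Jordan blocks of $B$ at zero.

\begin{theorem}\label{thm:smith}
Let $A$ be stable, and let $D_k$ be the greatest length of a $k$-system. Then
\begin{equation}\label{eq:smith}
\kappa_1+\dots+\kappa_k\leq D_k,\qquad k=1,\dots,N,
\end{equation}
with equality for $k=1$. Consider the set of all stable functions with the same costs and multiplicities as $A$, with the topology of convergence of each Taylor coefficient. On an open dense subset of it, equality holds for every $k$.
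\end{theorem}

\begin{proof}
By \eqref{eq:minor}, every minor of size $N-k$ has order at least $\nu(V)-D_k$. With \eqref{eq:divisors} this gives \eqref{eq:smith}, and the case $k=1$ is Theorem \ref{thm:main}\ref{main:a}. Equality holds for $k$ if and only if some such minor has a nonzero coefficient of $z^{\nu(V)-D_k}$. This is an open condition.

For density, take any member $A$ of the set, and define $u$, $q$ and $U$ as in \eqref{eq:q}. Given positive numbers $\xi_e$, form $L^\xi$ from the weights $\xi_eq(e)$ as in Lemma \ref{lem:tree}, and let $A^\xi=-UL^\xi U^{-1}$. The off-diagonal entries of $A^\xi$ are $\xi_eA_e$, and its diagonal entries are holomorphic because $\ord q(e)\geq0$. It is stable because $-A^\xi u$ is positive. It has the same costs as $A$ and, by Lemma \ref{lem:tree} and \eqref{eq:nocancel}, the same $\nu$. Moreover $A^\xi\to A$ as all $\xi_e\to1$.

Fix $k$ and a $k$-system $\bP^*$ of length $D_k$, say from $I$ to $J$. By Lemmas \ref{lem:tree} and \ref{lem:paths},
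\[
\det(-A^\xi)_{V\setminus J,V\setminus I}=\sum_{\bP}\sum_F\pm A_\bP\,q_F\prod_{e\in\bP\cup F}\xi_e,
\]
where $\bP$ runs over the $k$-systems from $I$ to $J$ and $F$ over the $(V\setminus\bP)$-forests. The edge set $\bP\cup F$ has exactly one edge starting at each vertex of $V\setminus J$, and none starting in $J$. Following these edges from $I$ recovers $\bP$, and hence $F$. So different terms carry different monomials in $\xi$. By \eqref{eq:minforest}, some term with $\bP=\bP^*$ has order exactly $\nu(V)-D_k$. The coefficient of $z^{\nu(V)-D_k}$ is therefore a nonzero polynomial in $\xi$. It remains to let all $\xi_e\to1$ while avoiding the zeros of these $N$ polynomials.
\end{proof}

Equality cannot be expected everywhere, even in the affine case \cite{RS}. If $K$ is a $2\times2$ matrix with positive entries, then
\[
A(z)=\begin{bmatrix}-zI&K\\0&-zI\end{bmatrix}
\]
has partial multiplicities $(2,2,0,0)$ when $K$ is nonsingular and $(2,1,1,0)$ when $K$ is singular. Its costs and principal minors do not depend on $K$.

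\section{The general case}\label{sec:general}

We now drop the assumption of stability, and ask exactly when the chain formula and the path formula are valid.

\subsection{The range of the chain formula}\label{sec:chain}

Let $A$ be admissible with $\zeta(A(0))=0$. We say that $A$ has the \emph{Rothblum property} if, for all constant nonnegative $v$ and $w$, the function $v^\top Gw$ has a pole of order $r(v,w)$ when $r(v,w)\geq1$ and is holomorphic otherwise. This is the conclusion of Theorem \ref{thm:BT}. We say that $A$ has the \emph{positive Rothblum property} if, in addition, each of these poles has a positive leading coefficient. This is the form in which the conclusion is established in \cite{BT}, for the appropriate side. A Laplace transform, being positive, can have no other sign as its abscissa is approached from within its domain.

\begin{theorem}\label{thm:iff}
Let $A$ be admissible with $\zeta(A(0))=0$. Then $A$ has the positive Rothblum property if and only if both of the following hold.
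\begin{enumerate}[label=\upshape(R\arabic*)]
\item $\ord A_{k,l}\geq r(m,k)+r(l,n)-r(m,n)$ whenever $m\preceq k$, $k\npreceq l$ and $l\preceq n$.\label{R1}
\item $\limsup_{s\downarrow0}\zeta(A(s))/s<0$.\label{R2}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:BT} is a special case. Clearly \ref{H1} implies \ref{R1}. It also makes $A(s)$ block triangular, so that $\zeta(A(s))=\max_\gamma\zeta(A_{\gamma,\gamma}(s))$. Each term of this maximum is differentiable at $0$, being a simple eigenvalue. Under \ref{H2} we can choose the side so that the derivatives for all basic classes are negative. This gives \ref{R2}, and in particular stability.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose first that $A$ has the positive Rothblum property. Let $u=G1_N$, and let $T$ be the set of vertices without access to a basic class. If $m\notin T$ then $r(e_m,1_N)\geq1$, so $u_m$ is positive. If $T$ is nonempty then it is a union of nonbasic classes, so $\zeta(A_{T,T}(s))<0$ for small $s$. The equation
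\[
M_{T,T}u_T=1_{|T|}+A_{T,V\setminus T}u_{V\setminus T}
\]
and Lemma \ref{lem:PF} then show that $u_T$ is positive too. As $-Au=1_N$, the function $A$ is stable. Furthermore $h(n)=-\ord G_{n,n}\leq1$ for all $n$.

On the other hand, Theorem \ref{thm:main}\ref{main:c} shows that \ref{R2} holds if and only if $A$ is stable and $h\leq1$. We may therefore assume these two properties, and prove that the positive Rothblum property is then equivalent to \ref{R1}.

Since $h\leq1$, the clusters are disjoint and have multiplicity one. By Proposition \ref{prop:algorithm} they are the basic classes. Thus $\ell^*(W)$ in \eqref{eq:star} is the number of visits of $W$ to basic classes, less its cost. If $m\preceq n$ then some walk $W(m,n)$ from $m$ to $n$ has cost zero and $\ell^*(W(m,n))=r(m,n)$. By parts \ref{main:a} and \ref{main:b} of Theorem \ref{thm:main}, the positive Rothblum property is therefore equivalent to
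\begin{equation}\label{eq:walks}
\ell^*(W)\leq r(m,n)\quad\text{for all $m,n$ and all walks $W$ from $m$ to $n$.}
\end{equation}

Call an edge $(k,l)$ \emph{new} if $k\npreceq l$. Its endpoints lie in different classes, so no visit extends across it. If $m\preceq k$ and $l\preceq n$, then the walk made up of $W(m,k)$, a new edge $(k,l)$, and $W(l,n)$ has $\ell^*=r(m,k)+r(l,n)-c(k,l)$. So \eqref{eq:walks} implies \ref{R1}.

Now assume \ref{R1}. We prove \eqref{eq:walks} by induction on the number $p$ of new edges traversed by $W$. If $p=0$ then the classes visited by $W$ form a chain and each is visited once, so \eqref{eq:walks} holds. If $p\geq1$ then the new edges $f_1,\dots,f_p$ cut $W$ into walks $W_0,\dots,W_p$ without new edges. Let $W_j$ run from $m_j$ to $n_j$, and put $r_j=r(m_j,n_j)$. Then $m_j\preceq n_j$ and $\ell^*(W_j)\leq r_j$, and \ref{R1} gives
\begin{equation}\label{eq:merge}
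r_{j-1}+r_j-c(f_j)\leq r(m_{j-1},n_j),\qquad j=1,\dots,p.
\end{equation}
If $m_{j-1}\preceq n_j$ for some $j$, replace $W_{j-1}$, $f_j$ and $W_j$ by $W(m_{j-1},n_j)$. This reduces $p$ and, by \eqref{eq:merge}, does not reduce $\ell^*$, so the induction hypothesis applies. Otherwise every right-hand side in \eqref{eq:merge} is zero, and
\[
\ell^*(W)\leq\sum_{j=0}^pr_j-\sum_{j=1}^pc(f_j)\leq\sum_{j=1}^p\big(r_{j-1}+r_j-c(f_j)\big)\leq0\leq r(m,n).\qedhere
\]
\end{proof}

If the longest chain has length $r$, then the threshold in \ref{R1} never exceeds $2r$. When $A$ is Metzler on both sides of the origin, an off-diagonal entry that vanishes at $0$ does so to order at least two. In that case \ref{R1} is automatic for $r=1$. For an example with $r=3$, delete the $(2,1)$-entry of \eqref{eq:example} and replace the $(2,3)$-entry by $z^j$ with $j\geq1$. The positive Rothblum property then holds if and only if $j\geq r(1,2)+r(3,5)=5$.

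If the signs of the leading coefficients are ignored, then the derivatives in \ref{H2} need not all agree. For a basic class $\gamma$, let $\theta_\gamma$ be the right derivative of $\zeta(A_{\gamma,\gamma}(s))$ at $0$.

\begin{theorem}\label{thm:signs}
Let $A$ be admissible, with $\zeta(A(0))=0$, and assume \ref{H1}. Then $A$ has the Rothblum property if and only if $\theta_\gamma\theta_\delta>0$ whenever the basic classes $\gamma$ and $\delta$ are equal or incomparable.
\end{theorem}

\begin{proof}
Under \ref{H1} we have $\Delta(S)=\prod_\gamma\Delta(S\cap\gamma)$, the product being over all classes. The term of \eqref{eq:entry} belonging to a path $P$ is thus
\[
T_P=A_P\prod_{\gamma\cap P\neq\emptyset}\Delta(\gamma\setminus P)/\Delta(\gamma).
\]
By Lemma \ref{lem:PF}, if $S\subseteq\gamma$ then $\Delta(S)$ is positive at $z=0$ unless $S=\gamma$ and $\gamma$ is basic. In that case $\Delta(\gamma)=-a_\gamma\theta_\gamma z+O(z^2)$, where $a_\gamma>0$ is the product of the nonzero eigenvalues of $M_{\gamma,\gamma}(0)$.

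Suppose that $A$ has the Rothblum property. For $m$ in a basic class $\gamma$, the entry $G_{m,m}=\Delta(\gamma\setminus\{m\})/\Delta(\gamma)$ has a simple pole. So $\theta_\gamma\neq0$, and the residue has the sign of $-\theta_\gamma$. Let $n$ lie in a basic class $\delta$ incomparable with $\gamma$, so that $G_{m,n}=G_{n,m}=0$. If $\theta_\gamma\theta_\delta<0$, take $v=e_m+e_n$ and $w=e_m+ae_n$, with $a>0$ chosen to cancel the residues. Then $v^\top Gw$ is holomorphic while $r(v,w)=1$, a contradiction.

Conversely, suppose that the condition on the derivatives holds. Then $-\ord T_P$ is the number of basic classes met by $P$, less $c(P)$, and the leading coefficient of $T_P$ has the sign of the product of $-\theta_\gamma$ over these classes. The classes met by a path form a chain. Hence $-\ord T_P\leq r$ for every path from the support of $v$ to that of $w$, where $r=r(v,w)$. This settles the case $r=0$. If $r\geq1$ then equality holds for some path of cost zero.

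Let two paths attain equality, meeting the basic classes $\gamma_1\prec\dots\prec\gamma_r$ and $\delta_1\prec\dots\prec\delta_r$ respectively. If $\gamma_j\prec\delta_j$ then the chain $(\gamma_1,\dots,\gamma_j,\delta_j,\dots,\delta_r)$ would give $r(v,w)>r$. The same applies with $\gamma_j$ and $\delta_j$ exchanged. So these two classes are equal or incomparable, and $\theta_{\gamma_j}\theta_{\delta_j}>0$ for each $j$. All terms with a pole of order $r$ therefore have leading coefficients of one sign, and cannot cancel.
\end{proof}

Theorem \ref{thm:iff} prescribes the sign and Theorem \ref{thm:signs} assumes \ref{H1}. If we do neither, then no criterion in terms of $A(0)$, $A'(0)$, the costs and the principal minors is possible. For $a>0$ consider
\[
A(z)=\begin{bmatrix}-z&1&0&0&0&0\\0&z&1&0&0&0\\0&0&-z&1&0&0\\0&0&0&-z&1&0\\0&0&0&0&-z&0\\z^4&0&az^2&0&0&-1\end{bmatrix}.
\]
This function is Metzler on the whole real line, and none of the listed data depends on $a$. Its leading $5\times5$ block has the Rothblum property by Theorem \ref{thm:signs}. The last column of $G$ is $e_6$, and the last row is
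\[
\big(z^3,\ -z^2,\ (a-1)z,\ a-1,\ (a-1)/z,\ 1\big).
\]
Since $r(6,n)=0$ for all $n$, the Rothblum property holds if and only if $a=1$.

\subsection{The range of the path formula}\label{sec:range}

Definition \eqref{eq:length} makes sense for every admissible function if we allow $\ell(P)=-\infty$. So does the definition of $d(v,w)$.

\begin{theorem}\label{thm:range}
Let $A$ be admissible. Then $-\ord(v^\top A^{-1}w)\leq d(v,w)$ for all nonnegative holomorphic $v$ and $w$. Equality holds for all such $v$ and $w$ if and only if either $A$ is stable or $A(s)^{-1}\geq0$ for small $s>0$.
\end{theorem}

The second alternative corresponds to the $N_0$-matrices of Johnson \cite{Johnson}. We prove the two facts about them that we need.

\begin{lemma}\label{lem:N0}
Let $B$ be a nonsingular Metzler matrix with $B^{-1}\geq0$. Then no edge of $B$ joins different classes of $B$. If $S$ is a proper subset of a class of $B$, then $\det(-B_{S,S})\geq0$.
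\end{lemma}

\begin{proof}
Write $H=B^{-1}$. Let $(m,n)$ be an edge, let $R$ be the set of vertices accessible from $n$, and let $T=V\setminus R$. Suppose that $m\in T$. Since $B_{R,T}=0$, the blocks $H_{T,T}$ and $H_{R,R}$ are nonsingular and $H_{T,R}=-H_{T,T}B_{T,R}H_{R,R}\leq0$. Hence $H_{T,R}=0$ and so $B_{T,R}=0$, a contradiction. Thus $m$ and $n$ lie in the same class.

For the second assertion it suffices to show that $\zeta(B_{S,S})\leq0$ for nonempty $S$. Otherwise extend a nonnegative eigenvector for $\zeta(B_{S,S})$ by zeros, to obtain $x\geq0$ with $Bx\geq0$. The support $X'$ of $Bx$ contains the support $X$ of $x$. As $X$ is a proper subset of a class, some edge enters $X$ from outside, and so $|X'|>|X|$. But $x=H(Bx)$ forces the columns of $H$ indexed by $X'$ to vanish outside $X$. This contradicts the nonsingularity of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
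The inequality follows from \eqref{eq:entry}, and equality in the stable case is Theorem \ref{thm:main}. Suppose that $A(s)^{-1}\geq0$ for small $s>0$. By Lemma \ref{lem:N0}, $A$ is block diagonal with respect to the strongly connected components of its graph. For a path $P$ in the component $K$, the term of \eqref{eq:entry} is $A_P\Delta(K\setminus P)/\Delta(K)$, and its numerator is nonnegative by the same lemma. So the terms of $G_{m,n}$ have a common sign, and $-\ord G_{m,n}=d(m,n)$. All entries of $-G$ are nonnegative, so \eqref{eq:nocancel} gives equality for all $v$ and $w$.

If neither alternative holds then, by Lemma \ref{lem:PF}, $G$ has a positive entry $G_{m,n}$ and a negative entry $G_{k,l}$. Suppose first that no row or column of $G$ has entries of both signs. Then $G_{m,l}=G_{k,n}=0$, and $v^\top G$ has entries of both signs for $v=e_m+e_k$. If some row has entries of both signs, a coordinate vector $v$ has the same effect. The case of a column is symmetric, so we may assume that $g=G^\top v$ has a positive entry $g_n$ and a negative entry $g_l$. For large $j$ the vector $w=z^j(g_ne_l-g_le_n)$ is holomorphic and nonnegative, and $v^\top Gw\equiv0$. But $d(v,w)\geq-\ord(g_nw_n)>-\infty$, so equality fails.
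\end{proof}

Theorem \ref{thm:range} accounts for the example given in \cite{BT} to show that \ref{H1} cannot be dropped. That function has a nonnegative inverse to the left of the origin, and its longest path has length $2$, which is the order found there.

We close this section by showing that the remaining functions admit no formula in terms of costs and principal minors. Both examples elaborate on the cancellation in the $4\times4$ example of \cite{BT}. First, fix $r\geq3$ and $a>0$. Let $A(z)$ be the $2r\times2r$ block bidiagonal matrix with diagonal blocks $z\Sigma$ and superdiagonal blocks $K$, where
\[
\Sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad K=\begin{bmatrix}1&a\\1&a\end{bmatrix}.
\]
This function satisfies \ref{H1}, every $\theta_\gamma$ is nonzero, and the costs and principal minors do not depend on $a$. For $j\geq1$, the blocks on the $j$-th superdiagonal of $A(z)^{-1}$ are
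\[
(-1)^jz^{-j-1}\Sigma(K\Sigma)^j=(-1)^jz^{-j-1}(1-a)^{j-1}\Sigma K\Sigma.
\]
The pole has order $r$ if $a\neq1$, and order $2$ if $a=1$.

One might still hope that the path formula holds generically, as in Theorem \ref{thm:smith}. This is false as well. Consider
\[
A(z)=\begin{bmatrix}z&1&1&0\\0&z&0&1\\0&0&-z&1\\z^2&0&0&z\end{bmatrix}.
\]
Here $\nu(V)=4$, $\nu(\{1,2,4\})=\nu(\{1,3,4\})=2$, and $\nu(S)=|S|$ for all other $S$. The two paths from $1$ to $4$ have length $3$, and all other paths have length at most $2$. Every admissible function with these costs and this $\nu$ satisfies
\[
\Delta(V)=M_{1,1}M_{2,2}M_{3,3}M_{4,4}-A_{4,1}\adj(M)_{1,4}.
\]
It follows that $\ord\adj(M)_{1,4}\geq2$, so that $-\ord G_{1,4}\leq2$. The pole of $A^{-1}$ thus has order at most $2$ for every such function.

\section{An application to random growth}\label{sec:application}

We consider a family of the stopped processes studied in \cite{BST22,BT}, indexed by a small parameter $\epsilon\geq0$. Let $J$ be a Markov process on $V$ with generator $\Pi(\epsilon)$ and initial distribution $\varpi\gg0$. Log-wealth $W$ starts at zero. While $J$ is in state $n$, it moves as a Brownian motion with drift $\mu_n(\epsilon)$ and variance $\sigma_n^2(\epsilon)$, and is stopped at rate $\lambda_n(\epsilon)$. Denote the stopping time by $T$. We assume that all these parameters are real analytic at $\epsilon=0$ and that each $\lambda_n(0)$ is positive. Transition rates may vanish at $\epsilon=0$, so the modulation may be nearly reducible. Define
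\[
B(x,\epsilon)=\Pi(\epsilon)+\diag\big(\mu_n(\epsilon)x+\tfrac12\sigma_n^2(\epsilon)x^2-\lambda_n(\epsilon)\big)_{n\in V}.
\]

We use three facts from \cite[Lemmas 4.2 and 4.3 and Theorem 4.1]{BT}. The function $x\mapsto\zeta(B(x,\epsilon))$ is convex. Where it is negative, $\E(\e^{xW_T})=-\varpi^\top B(x,\epsilon)^{-1}\lambda(\epsilon)$. If it has a positive root $\alpha(\epsilon)$, then this root is unique and is the Pareto exponent of wealth $\e^{W_T}$. The next result describes how mean wealth diverges as the Pareto exponent falls to one.

\begin{theorem}\label{thm:growth}
Suppose that $A(\epsilon)=B(1,\epsilon)$ is stable and that $\zeta(A(0))=0$. Let $d$ be the greatest length of a path and $h$ the greatest height of a vertex. Then, as $\epsilon\downarrow0$, the quantity $\epsilon^d\E(\e^{W_T})$ has a positive finite limit and $\alpha(\epsilon)-1\asymp\epsilon^h$. Consequently,
\[
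\E(\e^{W_T})\asymp(\alpha(\epsilon)-1)^{-d/h}.
\]
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:main}\ref{main:a} with $v=\varpi$ and $w=\lambda$. Write $g(x)=\zeta(B(x,\epsilon))$ and $\eta=-g(1)$. By Theorem \ref{thm:main}\ref{main:c} we have $\eta\asymp\epsilon^h$, and $h\geq1$ because there is a basic class. Choose $a>0$ with $\lambda_n(\epsilon)\geq2a$ for all $n$ and all small $\epsilon$. Then $g(0)\leq-2a$ by Lemma \ref{lem:PF}. Once $\eta\leq a$, convexity gives $g(x)\geq-\eta+a(x-1)$ for $x\geq1$. So $\alpha(\epsilon)$ exists and $1<\alpha(\epsilon)\leq1+\eta/a\leq2$. There is also a constant $a'>0$ such that $B(x,\epsilon)\leq B(1,\epsilon)+a'(x-1)I$ for $1\leq x\leq2$ and small $\epsilon$. Hence $g(x)\leq-\eta+a'(x-1)$ there, and $\alpha(\epsilon)\geq1+\eta/a'$.
\end{proof}

Every stable function with $\zeta(A(0))=0$ arises in this way: take the off-diagonal entries of $\Pi$ from $A$, and choose the drifts to match the diagonal. We always have $d\geq h$. If $A(0)$ is irreducible then $V$ is the only cluster, so $d/h=1$ as for an exact Pareto law. Under \ref{H1} and \ref{H2} the ratio $d/h$ is the integer given by Theorem \ref{thm:BT}. In general it can be any rational number that is at least one. To see this, take $A(\epsilon)$ bidiagonal, with ones above the diagonal and with diagonal entries $-\epsilon^h,-\epsilon,\dots,-\epsilon$, the last repeated $d-h$ times. Rare transitions can also produce fractional exponents when every Perron root crosses zero transversally. For the function \eqref{eq:example} the exponent is $(k+3)/(k+1)$.

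\end{document}
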